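# VANISHING AND REAPPEARANCE OF THE MAGNETIZATION PLATEAU OF THE $S=1/2$ FERROMAGNETIC-FERROMAGNETIC-ANTIFERROMAGNETIC SPIN CHAIN

Claude

*Autonomous unpublished manuscript*

I prove several results on the width $W$ of the one-third magnetization plateau of the $S=1/2$ ferromagnetic ($J_{\rm F}$)-ferromagnetic ($J_{\rm F}$)-antiferromagnetic ($J_{\rm A}$) chain with exchange anisotropy $\Delta$. For every $|\Delta|<1$, the width is exactly zero at a finite value $\gamma_{\rm C}$ of $\gamma=J_{\rm F}/J_{\rm A}$, and the plateau reappears at larger $\gamma$. For $|\Delta|\le1$, including the Heisenberg case, $W$ is continuous in $\gamma$ and is determined by a finite ring with an explicit error. For $\Delta>1$, I obtain the rescaled magnetization curve exactly as $\gamma\to\infty$. It always has a one-third plateau. When the two kinds of bond have independent anisotropies, this plateau closes on a Kosterlitz-Thouless line given in closed form. The vanishing of $W$ at $\Delta=1$ itself is not proved.

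&nbsp;

Hida$^1$ found by numerical diagonalization that the ferromagnetic-ferromagnetic-antiferromagnetic chain has a plateau at one third of the saturation magnetization $M_{\rm S}$. I consider this chain at zero temperature, on a ring of $L$ trimers with $L\ge4$ even:

$$
{\cal H}=J_{\rm A}\sum_{j}\big(h^\perp_{3j-1,3j}+\Delta_{\rm A}h^z_{3j-1,3j}\big)
-J_{\rm F}\sum_j\sum_{l=3j}^{3j+1}\big(h^\perp_{l,l+1}+\Delta_{\rm F}h^z_{l,l+1}\big).\tag{1}
$$

Here $h^\perp_{l,m}=S^x_lS^x_m+S^y_lS^y_m$, $h^z_{l,m}=S^z_lS^z_m$, and $J_{\rm A},J_{\rm F}>0$. A magnetic field adds $-HM$, where $M=\sum_lS^z_l$.

Okamoto$^2$ bosonized the model with $\Delta_{\rm F}=\Delta_{\rm A}=\Delta$. He argued that for $\Delta=1$ the plateau disappears through a Kosterlitz-Thouless (KT) transition near $\gamma=5$ and is absent beyond it. Kitazawa and Okamoto$^3$ applied level spectroscopy to the case $\Delta_{\rm F}=1$ and revised the isotropic value to $15.4$. Transitions between two kinds of one-third plateau were later found numerically in the anisotropic $S=3/2$ chain$^{4,5}$ and in a distorted diamond chain.$^6$

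The rigorous tools are based on the twist operator.$^{7,8}$ The sign of its expectation value distinguishes valence-bond states,$^9$ and Tasaki$^{10}$ showed that a change of this sign forces a phase transition. His argument allows a first-order transition or a symmetry-broken phase, through which a plateau could survive. To my knowledge, no published proof shows that the plateau of the model of Ref. 2 closes at finite $\gamma$, apart from the free-fermion case $\Delta=0$.

This leaves three questions. (i) Do finite rings determine $W$, and can $W$ jump? (ii) Does $W$ really vanish at finite $\gamma$ in the interacting chain, and does it then stay zero? (iii) Can a KT point be located exactly?

In this paper I prove the following statements. Here $W$ is the width in the infinite system, $W_L$ is the width of the step at $M=M_{\rm S}/3$ on the ring, and $J_{\rm A}$ is held fixed.

**(A)** *If $|\Delta_{\rm F}|,|\Delta_{\rm A}|\le1$, then*

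$$
|W-W_L|\le \frac{18J_{\rm A}}{\sqrt L},\qquad
|W(\gamma)-W(\gamma')|\le18J_{\rm A}\sqrt{|\gamma-\gamma'|}\quad(|\gamma-\gamma'|\le4).\tag{2}
$$

**(B)** *If $-1\le\Delta_{\rm F}<1$ and $-1<\Delta_{\rm A}\le1$, there is a $\gamma_{\rm C}$ such that*

$$
W(\gamma_{\rm C})=0,\qquad \frac{1+\Delta_{\rm A}}{8\pi}\le\gamma_{\rm C}\le\frac{6\pi}{1-\Delta_{\rm F}}.\tag{3}
$$

*For every $\gamma$ below or above this interval, $W>0$.*

**(C)** *Fix $\Delta_{\rm F}>1$ and $\Delta_{\rm A}>0$, and put*

$$
t=\frac{J_{\rm A}}{\gamma^2}\,\frac{5\Delta_{\rm F}^2-1}{72\Delta_{\rm F}^2(\Delta_{\rm F}^2-1)^2(3\Delta_{\rm F}^2-1)^2},\qquad
\Delta^*=\Delta_{\rm A}\,\frac{9\Delta_{\rm F}^4-2\Delta_{\rm F}^2+5}{2(5\Delta_{\rm F}^2-1)}.\tag{4}
$$

*For a suitable $H_0(\gamma)$, the magnetization as a function of $y=3(H-H_0)/t$ converges as $\gamma\to\infty$ to the curve given by eq. (27) below. This curve has a plateau at $M_{\rm S}/3$ if and only if $\Delta^*>1$. Its width, expressed as a range of $H$, is*

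$$
2tG,\qquad G=\sinh\eta\sum_{m=-\infty}^{\infty}\frac{(-1)^m}{\cosh m\eta},\qquad \cosh\eta=\Delta^*.\tag{5}
$$

*At fixed $y$ inside this plateau, $M/M_{\rm S}=1/3+O(1/\gamma)$.*

&nbsp;

Rotate every second trimer by $\pi$ about the $z$-axis. The Hamiltonian becomes a sum over bonds,

$$
{\cal H}=\sum_bJ_b\big(-h_b^\perp+\Delta_bh_b^z\big),\qquad (J_b,\Delta_b)=(J_{\rm A},\Delta_{\rm A})\ \text{ or }\ (J_{\rm F},-\Delta_{\rm F}).\tag{6}
$$

Until the proof of (C), I assume $|\Delta_b|\le1$. The spectrum of a bond term then lies in an interval of length $J_b$.

Let $|X\rangle$ be the state whose down spins occupy the set $X$. Let $E(n)$ and $E'(n)$ be the two lowest energies with $n$ down spins. The value $n=L$ corresponds to $M_{\rm S}/3$. By the Perron-Frobenius theorem, the lowest state $\psi_0$ of each sector is unique and has positive amplitudes. The first step is the inequality

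$$
0\le w(n)\le2\,[E'(n)-E(n)],\qquad w(n)\equiv E(n+1)+E(n-1)-2E(n),\tag{7}
$$

for $0<n<3L$. Its left half shows that $w(n)$ is the width of a magnetization step, so that $W_L=w(L)$.

I derive eq. (7) from stable polynomials, that is, polynomials which do not vanish when all variables have positive imaginary parts. Borcea, Brändén and Liggett$^{11}$ showed that the exclusion process, which is the isotropic ferromagnet, preserves stability. Wei$^{12}$ has recently studied stability-preserving semigroups and their spectral gaps. I use eq. (7) as a tool and claim no priority for it. Three known facts are needed.$^{13,14}$

(a) Differentiation, setting a variable to zero, and taking limits at bounded degree turn stable polynomials into stable polynomials or zero.

(b) Let $T$ be a linear operator on polynomials of degree at most one in each $z_l$. If $F_T=T\prod_l(z_l+v_l)$ is stable in $(z,v)$, then $T$ maps stable polynomials to stable polynomials or zero.

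(c) A nonzero quadratic form with nonnegative coefficients is stable if and only if its matrix has exactly one positive eigenvalue.

Identify $|X\rangle$ with $\prod_{l\in X}z_l$, so that

$$
F_T=\sum_{X,Y}\langle X|T|Y\rangle\prod_{l\in X}z_l\prod_{l\notin Y}v_l .\tag{8}
$$

Let $T$ first be the evolution by one bond $(1,2)$ for imaginary time $\tau>0$. Then $F_T$ is $\prod_{l\ne1,2}(z_l+v_l)$ times a positive multiple of

$$
A(z_1z_2+v_1v_2)+B(z_1v_2+z_2v_1)+C(z_1v_1+z_2v_2),\tag{9}
$$

where $A=e^{-\sigma\Delta_b}$, $B=\cosh\sigma$, $C=\sinh\sigma$ and $\sigma=\tau J_b/2$. The matrix of coefficients has eigenvalues $A+B+C$, $A-B-C$, $B-A-C$ and $C-A-B$. Only the first is positive, because $e^{-\sigma}\le A\le e^{\sigma}$. By (b) and (c), each of these invertible operators preserves stability. The Trotter formula and (a) then show that $F_T$ is stable for $T=e^{-\tau{\cal H}}$.

Take a set $\Lambda$ of $n-1$ sites and two further sites $p,q$. Put $X=\Lambda\cup\{p\}$ and $Y=\Lambda\cup\{q\}$, and write $T_{XY}=\langle X|e^{-\tau\cal H}|Y\rangle$. For $l\in\Lambda$, differentiate $F_T$ in $z_l$ and set $v_l=0$. For $l\notin X\cup Y$, differentiate in $v_l$ and set $z_l=0$. What remains is the stable form

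$$
T_{X\cup Y,X\cup Y}\,z_pz_q+T_{\Lambda\Lambda}\,v_pv_q+T_{XX}\,z_pv_q+T_{YY}\,z_qv_p+T_{XY}(z_pv_p+z_qv_q).\tag{10}
$$

Set $\alpha=(T_{X\cup Y,X\cup Y}T_{\Lambda\Lambda})^{1/2}$, $\beta=(T_{XX}T_{YY})^{1/2}$ and $\zeta=T_{XY}$. The determinant of the matrix of coefficients is

$$
-(\alpha+\beta+\zeta)(\beta+\zeta-\alpha)(\alpha+\zeta-\beta)(\alpha+\beta-\zeta).
$$

It is nonpositive by (c). If one of the last three factors were negative, the other two would be positive, and so would the determinant. Hence

$$
\beta-\zeta\le\alpha\le\beta+\zeta.\tag{11}
$$

Put $\bar E=[E(n+1)+E(n-1)]/2$. We have $\beta,\zeta\le e^{-\tau E(n)}$. Since the lowest states have positive amplitudes, we also have $c\,e^{-\tau\bar E}\le\alpha\le e^{-\tau\bar E}$, with $c>0$ independent of $\tau$. As $\tau\to\infty$, the right half of eq. (11) gives $\bar E\ge E(n)$.

Now let $\psi_1$ be a real eigenvector with energy $E'(n)$. The ratio $\psi_1/\psi_0$ is not constant, and moves of single down spins connect the sector. We can therefore choose $X,Y$ as above with $d=\psi_0(X)\psi_1(Y)-\psi_1(X)\psi_0(Y)\ne0$. The Cauchy-Binet formula writes the minor $\beta^2-\zeta^2$ as a sum of nonnegative terms, one for each pair of eigenvectors. Keeping one term and using the left half of eq. (11), we find

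$$
d^2e^{-\tau[E(n)+E'(n)]}\le\beta^2-\zeta^2\le2e^{-\tau[E(n)+\bar E]}.\tag{12}
$$

Letting $\tau\to\infty$ gives $E'(n)\ge\bar E$. This proves eq. (7).

&nbsp;

Next I introduce the twist operator,$^{7,8}$ with the twist shared among the bonds in inverse proportion to their strengths. Put

$$
J=\Big(\frac1{J_{\rm A}}+\frac2{J_{\rm F}}\Big)^{-1},\qquad a=\frac{J_{\rm A}}{J_{\rm F}+2J_{\rm A}},\qquad \kappa=2\pi^2J .\tag{13}
$$

Give the sites $3j,3j+1,3j+2$ the coordinates $\xi=j-a,\,j,\,j+a$, for $0\le j<L$, and define

$$
U=\exp\Big[\frac{2\pi{\rm i}}L\sum_l\xi_l\big(\tfrac12-S^z_l\big)\Big].\tag{14}
$$

The twist angle on bond $b$ is $\theta_b=2\pi J/(LJ_b)$ modulo $2\pi$. Therefore

$$
\tfrac12(U^\dagger{\cal H}U+U{\cal H}U^\dagger)-{\cal H}=\sum_bJ_b(1-\cos\theta_b)h_b^\perp\le\sum_b\frac{J_b\theta_b^2}4=\frac{\kappa}{2L}.\tag{15}
$$

If $\langle U\rangle\equiv\langle\psi_0|U|\psi_0\rangle$ vanishes, both $U\psi_0$ and $U^\dagger\psi_0$ are orthogonal to $\psi_0$. The variational principle and eq. (7) then give

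$$
\langle U\rangle=0\quad\Longrightarrow\quad w(n)\le\kappa/L.\tag{16}
$$

Translation by one trimer leaves $\psi_0$ invariant and multiplies $U$ by $e^{\pm2\pi{\rm i}n/L}$. Thus $w(n)\le\kappa/L$ whenever $n$ is not a multiple of $L$.

To pass to the infinite system, let $e_L(x)$ be the linear interpolation of $E(n)/L$ at $x=n/L$. It is convex by eq. (7). Consequently, the lowest energy of $k$ separate rings with $m$ down spins in total is $kL\,e_L(m/kL)$. Reconnecting $k$ antiferromagnetic bonds joins these rings into one and changes the Hamiltonian by at most $kJ_{\rm A}$ in norm. Hence $|e_{kL}-e_L|\le J_{\rm A}/L$. Comparing two sizes with their product shows that $e_L$ converges to a convex function $e$, with

$$
|e(x)-e_L(x)|\le J_{\rm A}/L.\tag{17}
$$

The magnetization curve is $H=-e'(x)$, and $W$ is the jump of $e'$ at $x=1$. The bound on $w(n)$ makes $e(x)-\kappa x^2/2$ concave on $[0,1]$ and on $[1,2]$. For $0<\delta\le1$ it follows that

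$$
W\le D(\delta)\le W+\kappa\delta,\qquad D(\delta)\equiv\frac{e(1+\delta)+e(1-\delta)-2e(1)}{\delta}.\tag{18}
$$

The same inequalities hold for $W_L$ and the quantity $D_L$ formed from $e_L$. Indeed, for almost every $0<r<1$,

$$
e_L'(1+r)-e_L'(1-r)=\sum_{|m|<rL}w(L+m)
$$

lies between $W_L$ and $W_L+2\kappa r$, and $D_L(\delta)$ is its average over $0<r<\delta$.

Equation (18) controls the plateau by energy densities alone. By eq. (17) and $\kappa\le2\pi^2J_{\rm A}$,

$$
|W-W_L|\le2\pi^2J_{\rm A}\delta+\frac{4J_{\rm A}}{L\delta}.\tag{19}
$$

The choice $\delta=\sqrt{2/L}/\pi$ gives the first part of eq. (2), since $4\sqrt2\pi<18$.

Suppose next that the three couplings in a cell change by amounts whose absolute values sum to $\epsilon$. The change of $e(x)$ lies in an interval of length $\epsilon$ that does not depend on $x$. Hence $D(\delta)$ changes by at most $2\epsilon/\delta$. For a change of $\gamma$ we have $\epsilon=2J_{\rm A}|\gamma-\gamma'|$. Thus $|W(\gamma)-W(\gamma')|$ obeys the bound (19) with $1/L$ replaced by $|\gamma-\gamma'|$. Choosing $\delta=\sqrt{2|\gamma-\gamma'|}/\pi$ completes the proof of (A).

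&nbsp;

I turn to (B). Measured from the polarized state, an isolated trimer with one reversed spin has the Hamiltonian $J_{\rm F}K$, where

$$
K=\frac12\begin{pmatrix}\Delta_{\rm F}&-1&0\\-1&2\Delta_{\rm F}&-1\\0&-1&\Delta_{\rm F}\end{pmatrix}.\tag{20}
$$

At $J_{\rm A}=0$, the lowest energies of a cell with $0,1,2,3$ down spins are therefore $0,-g,-g,0$, with

$$
g=\tfrac14J_{\rm F}\Big(\sqrt{\Delta_{\rm F}^2+8}-3\Delta_{\rm F}\Big)\ge\tfrac23(1-\Delta_{\rm F})J_{\rm F}.
$$

Here I used $3\sqrt{\Delta_{\rm F}^2+8}\ge\Delta_{\rm F}+8$. At $J_{\rm F}=0$, a cell consists of a dimer and a free spin. Its energies have the same form, with $g=(1+\Delta_{\rm A})J_{\rm A}/2$. In both cases $D(\delta)=g>0$.

Restoring the missing bonds gives $W\ge g-2\epsilon/\delta-\kappa\delta$. In the first case use $\epsilon=J_{\rm A}$, $\kappa\le2\pi^2J_{\rm A}$ and $\delta=1/\pi$. In the second use $\epsilon=2J_{\rm F}$, $\kappa\le\pi^2J_{\rm F}$ and $\delta=2/\pi$. The results are

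$$
W\ge\tfrac23(1-\Delta_{\rm F})J_{\rm F}-4\pi J_{\rm A},\qquad
W\ge\tfrac12(1+\Delta_{\rm A})J_{\rm A}-4\pi J_{\rm F}.\tag{21}
$$

Thus $W>0$ on both sides of the interval (3).

Now take $n=L$, and follow the path $(J_{\rm F},J_{\rm A})\propto(s,1-s)$ with $0\le s\le1$. The lowest state is unique at the ends as well as in the interior. At an end, the energy $-gL$ requires at least one down spin in every cell, and hence exactly one. Therefore $\langle U\rangle$ is continuous along the whole path. It is also real, because the reflection $l\to2-l$ preserves $\cal H$ and sends $U$ to $U^\dagger$.

At $s=1$ we have $a=0$, and there is one down spin at each coordinate $j$. Hence $\langle U\rangle=e^{{\rm i}\pi(L-1)}=-1$. At $s=0$ we have $a=1/2$, and there is one down spin on each dimer, at coordinate $j+1/2$ modulo $L$. Hence $\langle U\rangle=+1$.

Consequently $\langle U\rangle=0$ at some ratio $0<\gamma_L<\infty$. Equations (16) and (2) give

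$$
W(\gamma_L)\le\frac{2\pi^2J_{\rm A}}L+\frac{18J_{\rm A}}{\sqrt L}\longrightarrow0 .\tag{22}
$$

By eq. (21), the sequence $\gamma_L$ has an accumulation point $\gamma_{\rm C}$ in the interval (3). The continuity in (A) gives $W(\gamma_{\rm C})=0$. This proves (B).

&nbsp;

Finally I prove (C). Take $J_{\rm F}$ as the unit of energy, put $\lambda=1/\gamma$, and consider fields $H=O(\lambda)$. For $\Delta_{\rm F}>1$ the matrix $K$ is positive definite. Each isolated trimer then has two fully polarized ground states, labelled $s_j=\pm1$.

Write ${\cal H}-HM={\cal H}_0+\lambda V$, where ${\cal H}_0$ describes isolated trimers and has ground energy zero. Let $P$ project onto its ground space, and let $R=(1-P)/{\cal H}_0$. The third-order effective Hamiltonian is

$$
{\cal H}_{\rm eff}=\lambda PVP-\lambda^2PVRVP+\lambda^3\big[PVRVRVP-\tfrac12\{PVR^2VP,PVP\}\big].\tag{23}
$$

I use Theorem 1 of Bravyi, DiVincenzo and Loss.$^{15}$ It applies to a sum ${\cal H}_0$ of gapped one-site terms and a bounded two-site interaction $V$ on a graph of bounded degree. For small $\lambda$, it states that the ground energy of eq. (23) differs from the true one by at most ${\rm const}\cdot L\lambda^4$. The constant and the allowed range of $\lambda$ do not depend on $L$.

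The Zeeman term commutes with the other terms and contributes only at first order. A process that returns to the ground space must change the magnetization of each trimer by $0$ or $\pm3$. For $L\ge4$, only two processes involving spin exchange occur through third order. One is an exchange across a bond and back. The other is three exchanges in the same direction across one bond. Both require $s_j=-s_{j+1}$.

Number the spins of both trimers $1,2,3$, starting from the bond between them. After one exchange each trimer has its spin $1$ reversed. Applying $R$ gives amplitudes $\Gamma_{\mu\nu}$ for reversed spins at $\mu$ and $\nu$, where $K\Gamma+\Gamma K={\rm diag}(1,0,0)$. Writing $\Delta$ for $\Delta_{\rm F}$ in the next two equations, one checks by substitution that

$$
\Gamma=k\begin{pmatrix}9\Delta^4-9\Delta^2+1&\Delta(3\Delta^2-2)&\frac12(3\Delta^2-1)\\ \Delta(3\Delta^2-2)&\frac12(3\Delta^2-1)&\Delta\\ \frac12(3\Delta^2-1)&\Delta&1\end{pmatrix},\qquad
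k=\frac1{3\Delta(\Delta^2-1)(3\Delta^2-1)}.\tag{24}
$$

A second exchange in the same direction requires $\mu,\nu\in\{2,3\}$. It leaves one unreversed spin in each trimer, at $5-\mu$ and $5-\nu$. These spins also move according to $K$. The third exchange requires both to be at position $1$, and it completes the interchange of the trimer states. The resulting amplitude is $-t$, where

$$
t=\Big(\frac\lambda2\Big)^3\sum_{\mu,\nu=2}^3\Gamma_{5-\mu,5-\nu}\Gamma_{\mu\nu}=\frac{\lambda^3k^2}8(5\Delta^2-1).\tag{25}
$$

This is the $t$ of eq. (4).

The exchange terms of first and second order give only a constant and a coupling $s_js_{j+1}$. The diagonal third-order term is the change of Ising energy in the intermediate state, weighted by $(\lambda/2)^2\Gamma_{\mu\nu}^2$. The change on the bond $(j,j+1)$ again gives a constant and $s_js_{j+1}$.

When $\mu=3$, the energy of the outer bond $(j-1,j)$ also changes, by $-\lambda\Delta_{\rm A}s_{j-1}s_j/2$. Including the factor $(1-s_js_{j+1})/2$, this contributes

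$$
\frac{\lambda^3\Delta_{\rm A}}{16}(\Gamma^2)_{33}\,(s_{j-1}s_{j+1}-s_{j-1}s_j),\qquad
(\Gamma^2)_{33}=\frac{k^2}4(9\Delta_{\rm F}^4-2\Delta_{\rm F}^2+5).
$$

The other outer bond contributes the mirror image. The total coefficient of $s_js_{j+2}$ is thus $t\Delta^*/2$.

Regard the down trimers as hard-core bosons, with $n_j=b_j^\dagger b_j=(1-s_j)/2$. Up to a constant independent of $H$,

$$
{\cal H}_{\rm eff}=-\tfrac32HL+t\sum_j\Big[-(b_j^\dagger b_{j+1}+{\rm h.c.})+u\,n_jn_{j+1}+2\Delta^*n_jn_{j+2}+y\,n_j\Big].\tag{26}
$$

Here $tu=\lambda\Delta_{\rm A}+O(\lambda^2)$, $y=3(H-H_0)/t$ and $H_0=t(u+2\Delta^*)/3$. In particular, $u$ is of order $\lambda^{-2}$.

Let $f(y)$ be the ground energy per cell of the sum in eq. (26), in the infinite system, when adjacent bosons are forbidden. For bounded $y$, the energy per cell at the actual $u$ is $f(y)+O(\lambda)$. The upper bound is variational.

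For the lower bound, cut the ring into open blocks of $\ell\simeq1/\lambda$ cells. The $u$ terms at the cuts are nonnegative, and the other cut terms cost $O(1)$ per block. Within a block, forbidden configurations cost at least $u$, while the remaining terms have norm $O(\ell)\ll u$. Admixing these configurations therefore lowers the energy by at most $O(\ell^2/u)=O(1)$. A constrained block has energy at least $\ell f-O(1)$, because copies separated by two empty cells form a trial state for $f$. The total error per cell is $O(1/\ell)$, as claimed.

The constrained model is solved by a known contraction.$^{16}$ On an open chain, delete one empty cell between each pair of consecutive bosons. This gives ordinary hard-core bosons with unit hopping and nearest-neighbor repulsion $2\Delta^*$. A density $\rho$ becomes $r=\rho/(1-\rho)$, and the length shrinks by the factor $1-\rho$. Let $e^*(m)$ be the ground energy per site of the uniform chain $\sum(h^\perp+\Delta^*h^z)$ at magnetization $m$ per site. Then

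$$
\begin{gathered}
f(y)=\min_{0\le\rho\le1/2}\Big[(1-\rho)\,\phi\Big(\frac{\rho}{1-\rho}\Big)+y\rho\Big],\qquad
\phi(r)=2e^*\big(r-\tfrac12\big)+\Delta^*\big(2r-\tfrac12\big),\\
\lim_{\gamma\to\infty}M/M_{\rm S}=1-2f'(y).
\end{gathered}\tag{27}
$$

To justify the last line, note that the true energy per cell is ${\rm const}-3H/2+t[f(y)+O(\lambda)]$ and is concave in $y$. Its rescaled slope therefore converges wherever $f'$ exists. Inside an interval on which $f$ is linear, difference quotients bound the error in the slope by $O(\lambda)$.

The Bethe ansatz$^{17,18}$ gives $e^*(m)=e^*(0)+G|m|+o(m)$. Here $G$ is given by eq. (5) for $\Delta^*>1$, and $G=0$ for $0<\Delta^*\le1$. The point $m=0$ corresponds to $\rho=1/3$, and hence to $M/M_{\rm S}=1/3$. There $\phi'$ jumps by $4G$, so the $\rho$-derivative of the bracket in eq. (27) jumps by $6G$. This is the length of the plateau in $y$, and it corresponds to $2tG$ in $H$. This proves (C).

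The Néel state of the contracted chain corresponds to an up-up-down arrangement of trimers, with a period of nine spins. Equation (4) gives

$$
\frac{\Delta^*}{\Delta_{\rm A}}-\frac32=\frac{(\Delta_{\rm F}^2-1)(9\Delta_{\rm F}^2-8)}{2(5\Delta_{\rm F}^2-1)}>0 .\tag{28}
$$

The limiting curve therefore has a plateau for every $\Delta_{\rm F}=\Delta_{\rm A}>1$. With independent anisotropies, this plateau closes on the line

$$
\Delta_{\rm A}=\frac{2(5\Delta_{\rm F}^2-1)}{9\Delta_{\rm F}^4-2\Delta_{\rm F}^2+5}.\tag{29}
$$

Poisson summation of eq. (5) gives the KT form together with its amplitude:

$$
2tG\simeq8\pi t\,\exp\Big[-\frac{\pi^2}{2\sqrt{2(\Delta^*-1)}}\Big]\qquad(\Delta^*\downarrow1).\tag{30}
$$

&nbsp;

In summary, the plateau of the model of Ref. 2 closes at a finite $\gamma_{\rm C}$ for every $|\Delta|<1$, and then opens again. For every $\Delta>1$ a plateau is present in the large-$\gamma$ scaling limit. Among positive anisotropies, the permanent disappearance proposed in Ref. 2 is in this sense special to the Heisenberg point.

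Three matters remain open. I have not shown that $\gamma_{\rm C}$ in (B) is unique. In (C), flatness at finite $\gamma$ is established only up to $O(1/\gamma)$. At $\Delta=1$, statement (A) excludes a jump of the width and bounds the finite-size error, but the vanishing at $\gamma\simeq15.4$ remains a numerical result.
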